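\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Hac}{\mathcal H_{\mathrm{ac}}}
\newcommand{\muac}{\mu_{\mathrm{ac}}}
\newcommand{\mus}{\mu_{\mathrm{s}}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Wave operators: a short proof]
{Wave operators for one-dimensional Schr\"odinger operators with
slowly decaying potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Christ and Kiselev that, for a
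one-dimensional Schr\"odinger operator with potential in $L^1+L^p$, $p<2$,
the modified wave operators exist and map onto the absolutely continuous
subspace. The proof uses no multilinear expansions, maximal functions, or
limiting absorption principle. It is self-contained apart from classical
Weyl--Titchmarsh theory.
\end{abstract}
\maketitle

\section{Introduction}

Consider on $L^2(\R^+)$ the Schr\"odinger operator
\begin{equation}\label{H}
H_V=-\frac{d^2}{dx^2}+V(x),\qquad \psi(0)\cos\alpha=\psi'(0)\sin\alpha,
\end{equation}
with a real potential $V$ and any $\alpha\in[0,\pi)$. How slowly may $V$
decay if the absolutely continuous states of $H_V$ are to move, for large
times, like free particles? Let $H_0$ be the free operator with Dirichlet
boundary condition. For $V\in L^1$ it is classical \cite{RS3} that the wave
operators
\begin{equation}\label{wo}
\Omega_\pm f=\lim_{t\to\mp\infty}e^{itH_V}e^{-itH_0}f
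\end{equation}
exist, and that their range is the absolutely continuous subspace
$\Hac(H_V)$. For slower decay the free evolution generally needs a phase
correction. Dollard \cite{Dol} found it for the Coulomb potential, and
H\"ormander \cite{Hor}, among others, treated potentials whose derivatives
decay suitably.

Without hypotheses on derivatives, the spectral threshold is $L^2$. Deift and
Killip \cite{DK} proved that absolutely continuous spectrum persists for
$V\in L^2$, whereas Pearson \cite{Pe} found potentials belonging to every
$L^p$, $p>2$, for which there is none. For $p<2$, Christ and Kiselev obtained
WKB asymptotics of the solutions at almost every positive energy \cite{CK1},
and then constructed modified wave operators \cite{CK2}. Our aim is a simple
proof of this last result.

Put
\[
Q(x)=\int_0^xV(y)\,dy,\qquad
\hat f(\lambda)=\sqrt{2/\pi}\int_0^\infty f(x)\sin(\lambda x)\,dx .
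\]
The modified free evolution $U(t)$ is the unitary multiplier\footnote{This is
the multiplier used in the proof in \cite[\S9]{CK2}; the introduction there
displays the correction with the opposite sign. All our references to
\cite{CK2} are to the arXiv version.}
\begin{equation}\label{U}
\widehat{U(\pm t)f}(\lambda)
=\exp\Big(\mp i\Big[\lambda^2t+\frac{Q(2\lambda t)}{2\lambda}\Big]\Big)
\hat f(\lambda),\qquad t\ge0,
\end{equation}
and the modified wave operators are
\begin{equation}\label{mwo}
\Omega^m_\pm f=\lim_{t\to\mp\infty}e^{itH_V}U(t)f .
\end{equation}
We write $V\in\ell^p(L^1)$ if $\sum_n\big(\int_n^{n+1}|V|\big)^p<\infty$.
This class contains $L^1+L^p$, and it costs nothing to work in it from the
start. The following are Theorems 1.1 and 1.2 of \cite{CK2}, together with the
extension indicated in \S11 of that paper.

\begin{theorem}[Christ--Kiselev]\label{main}
Suppose that $1<p<2$ and that $V\in L^1+L^p(\R^+)$, or more generally
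$V\in\ell^p(L^1)$. For every boundary condition $\alpha$, both limits
\eqref{mwo} exist in norm for all $f\in L^2(\R^+)$, and $\Omega^m_\pm$ map
$L^2(\R^+)$ unitarily onto $\Hac(H_V)$.
\end{theorem}

\begin{theorem}[Christ--Kiselev]\label{moller}
If moreover $Q(x)$ has a finite limit as $x\to\infty$, then the same
conclusions hold for the unmodified operators \eqref{wo}.
\end{theorem}

The proof in \cite{CK2} represents $e^{-itH_V}$ as a superposition of
generalized eigenfunctions and estimates the result in $L^2(dx)$. The
representation is obtained from nontangential maximal bounds at complex
energies. The estimate requires multilinear bounds of all orders, with
factorial gains, in which one argument is an arbitrary $L^2$ function.

We go in the opposite direction, and apply the spectral transform of $H_V$ to
a free wave packet, one energy at a time. This is the plan of Denisov
\cite{De}, the closest earlier work. Assuming $V(x)\log(2+x)\in L^2$, he
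obtained convergence in a time-averaged sense. The packet used below, the
integration by parts against the tail of a Fresnel integral, and the use of
Young's convolution inequality to bound the error all appear there. Denisov
and Mohamed \cite{DM} followed the same plan for a class of oscillating
potentials, and used conservation of norm to pass from local to global
convergence. Denisov and Young \cite{DY} treat Jacobi matrices, and show in
particular that in the Szeg\H o class a pointwise convergence hypothesis
implies the existence of wave operators. None of these results contains
Theorem~\ref{main}. All three estimate errors with respect to the full
spectral measure, and rely on asymptotics of Szeg\H o type.

Our main observation is that much less is needed. It suffices to find the
limit of the transformed packet at Lebesgue almost every energy, along
subsequences, with error bounds that may depend on the energy in any way at
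all. Two applications of Fatou's lemma then show that this limit carries the
whole norm of the packet. That gives at once the strong convergence, the
vanishing of the singular component, the spectral density, and the range of
the wave operators.

In Section~\ref{s:scalar} we prove a convergence criterion for a scalar
differential equation; a linear recursion there takes the place of the
multilinear series. In Section~\ref{s:eigen} we deduce the WKB asymptotics, so
that these need not be quoted from \cite{CK1}, and a lower bound for the
spectral density. Section~\ref{s:fresnel} contains the one stationary phase
estimate that we use. The theorems are proved in Section~\ref{s:wave}, where
the whole-line case is also derived. Dirac operators are not discussed.

Throughout, $V\in\ell^p(L^1)$ with $1<p<2$, and $v\in L^p(\R)$ is the step
function equal to $\int_n^{n+1}|V|$ on $[n,n+1)$, $n\ge0$, and to zero on the
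negative axis. By H\"older's inequality,
\begin{equation}\label{holder}
|Q(x)-Q(y)|\le C(1+|x-y|)^\beta,\qquad \beta=1-\frac1p<\frac12 .
\end{equation}

\section{A convergence criterion for a scalar equation}\label{s:scalar}

We use the martingale structures of \cite{CK1,CK2} in the following form.

\begin{definition}
Let $\nu$ be a finite measure on $[0,\infty)$ with a strictly positive density.
For $m\ge1$, cut $[0,\infty)$ into $2^m$ consecutive intervals of equal
$\nu$-measure. Denote the last by $[x_m,\infty)$, and let $\D_m$ be the
collection of the others, taken closed.
\end{definition}

Each interval of $\D_m$ is the union of two intervals of $\D_{m+1}$. On any
bounded set, the lengths of these intervals tend uniformly to zero as
$m\to\infty$.

\begin{proposition}\label{criterion}
Let $q:[0,\infty)\to\C$ be locally integrable, and write $q(I)=\int_Iq$.
Suppose that for some $\delta>0$,
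\[
\sigma_m:=\Big(\sum_{I\in\D_m}|q(I)|^2\Big)^{1/2}=O(2^{-\delta m}).
\]
Then every nowhere vanishing solution of $a'=q\bar a$ has a finite nonzero
limit at infinity.
\end{proposition}

The proof is a dyadic version of the argument of L.~C.~Young \cite{Yo}, which
Lyons \cite{Ly} applied to differential equations. That this method can
replace multilinear expansions in the study of the nonlinear Fourier transform
was shown in \cite{OSTTW}.

\begin{proof}
Let $z$ be a continuous branch of $\log a$, and put
$\omega=\bar a/a=e^{-2i\Im z}$. Then $z'=q\omega$, $|\omega|=1$, and
$|\omega(y)-\omega(x)|\le2|z(y)-z(x)|$. For $I=[x,y]$ define
\[
R(I)=\int_Iq(s)\big(\omega(s)-\omega(x)\big)\,ds,
\]
so that
\begin{equation}\label{increment}
|z(y)-z(x)|=|\omega(x)q(I)+R(I)|\le|q(I)|+|R(I)| .
\end{equation}
If $I$ is cut into $I'=[x,c]$ and $I''=[c,y]$, then
\[
R(I)=R(I')+R(I'')+\big(\omega(c)-\omega(x)\big)q(I'').
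\]
Applying \eqref{increment} to $I'$ gives
\begin{equation}\label{split}
|R(I)|\le\big(1+2|q(I'')|\big)|R(I')|+|R(I'')|+|q(I')|^2+|q(I'')|^2 .
\end{equation}

Fix $J\in\D_n$. For $m\ge n$ let $r_m$ be the sum of $|R(I)|$ over all
$I\in\D_m$ contained in $J$. By \eqref{split},
\[
r_{m-1}\le(1+2\sigma_m)\,r_m+\sigma_m^2\qquad(m>n).
\]
Also $r_m\to0$, because $q$ is integrable and $\omega$ is uniformly continuous
on $J$. Iterating, we obtain
\[
|R(J)|=r_n\le\Big(\prod_{m>n}(1+2\sigma_m)\Big)\sum_{m>n}\sigma_m^2
\le C2^{-2\delta n}.
\]
By \eqref{increment}, the increment of $z$ across any interval of $\D_n$ is
thus at most $C2^{-\delta n}$ in modulus.

If $x>x_n$ is an endpoint of an interval of some $\D_l$, then by binary
expansion $[x_n,x]$ is a finite union of nonoverlapping intervals, at most one
from each $\D_m$ with $m>n$. Hence $|z(x)-z(x_n)|\le C2^{-\delta n}$. Such
endpoints are dense, so this holds for all $x>x_n$. Therefore $z$ has a finite
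limit, and $a=e^z$ has a finite nonzero one.
\end{proof}

\section{Generalized eigenfunctions and the spectral measure}\label{s:eigen}

\subsection{Asymptotics at almost every energy}

Let $u(x,E)$ be the solution of $-u''+Vu=Eu$ with $u(0)=\sin\alpha$ and
$u'(0)=\cos\alpha$. For $k>0$ set
\[
\phi(x,k)=kx-\frac{Q(x)}{2k},\qquad
a(x,k)=e^{i\phi(x,k)}\Big(\frac{u'(x,k^2)}{k}-iu(x,k^2)\Big).
\]
This is a complex form of the modified Pr\"ufer variables; see \cite{KLS}.
Since $u$ and $u'$ are real and have no common zero, $a$ never vanishes, and
\begin{equation}\label{ua}
u=\frac i2\big(ae^{-i\phi}-\bar ae^{i\phi}\big).
\end{equation}
Differentiation in $x$ gives
$a'=k^{-1}V\big(ue^{i\phi}-\frac i2a\big)$, which by \eqref{ua} is
\begin{equation}\label{ode}
a'=q\bar a,\qquad q(x,k)=\frac{V(x)}{2ik}\,e^{2i\phi(x,k)} .
\end{equation}
The next proposition and lemma are due to Christ and Kiselev \cite{CK1}.

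\begin{proposition}\label{wkb}
For almost every $k>0$, the limit $a_\infty(k)=\lim_{x\to\infty}a(x,k)$ exists
and is finite and nonzero.
\end{proposition}

\begin{lemma}\label{bessel}
Let $\Lambda\subset(0,\infty)$ be compact. If $h\in L^1(\R^+)$ has bounded
support and $h_n=\int_n^{n+1}|h|$, then
\[
\int_\Lambda\Big|\int_0^\infty h(x)e^{2i\phi(x,k)}\,dx\Big|^2dk
\le C\sum_nh_n^2\le C\Big(\sum_nh_n^p\Big)^{2/p},
\]
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_0^\infty(0,\infty)$ with $\eta\ge\chi_\Lambda$. The left side
is at most $\iint|h(x)h(y)K(x,y)|\,dx\,dy$, where
\[
K(x,y)=\int e^{2ik(x-y)}\Big[\eta(k)e^{-i(Q(x)-Q(y))/k}\Big]dk .
\]
This kernel is bounded. Integrating by parts four times, with the derivatives
falling on the bracket, and using \eqref{holder}, we find
\[
|K(x,y)|\le C\,\frac{(1+|Q(x)-Q(y)|)^4}{(1+|x-y|)^4}\le\frac{C}{(1+|x-y|)^2}.
\]
So the double integral is at most
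$C\sum_{j,n}h_jh_n(1+|j-n|)^{-2}\le C\sum_nh_n^2$. The last inequality of the
lemma holds because $p<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wkb}]
Form the collections $\D_m$ from the finite measure
$d\nu=(v^{p-1}|V|+e^{-x})\,dx$. If $I\in\D_m$ and $h=V\chi_I$, then
$\sum_nh_n^p\le\nu(I)=C2^{-m}$. With $q$ as in \eqref{ode}, Lemma~\ref{bessel}
therefore gives
\[
\int_\Lambda\sigma_m(k)^2\,dk\le C2^{m}2^{-2m/p}
\]
for each compact $\Lambda\subset(0,\infty)$. Fix
$0<\delta<\frac1p-\frac12$. Then $\sum_m2^{2\delta m}\sigma_m(k)^2$ is locally
integrable on $(0,\infty)$, hence finite for almost every $k$. For each such
$k$, Proposition~\ref{criterion} applies.
\end{proof}

\subsection{A lower bound for the spectral density}

We need three textbook facts, for which see \cite[Chapter 9]{Te} and
\cite[Chapters 7 and 11]{Lu}.

\begin{enumerate}
\item Since $\int_x^{x+1}|V|\to0$, the operator $H_V$ is in the limit point
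case at infinity, and its spectrum in $(-\infty,0)$ is discrete.

\item Let $\tilde u(x,E)$ be the solution with $\tilde u(0)=\cos\alpha$,
$\tilde u'(0)=-\sin\alpha$. For any limit point potential, the condition
$\tilde u+M(E)u\in L^2(\R^+)$, $\Im E>0$, defines a Herglotz function $M$. Let
$\mu$ be its measure, the vague limit of $\pi^{-1}\Im M(E+i\e)\,dE$ as
$\e\to0^+$. Then the transform
\[
\F h(E)=\int_0^\infty u(x,E)h(x)\,dx,
\]
defined for $h\in L^2$ with bounded support, extends to a unitary map of
$L^2(\R^+)$ onto $L^2(\mu)$ that carries $H_V$ to multiplication by $E$.

\item Let $M_x$ and $\mu_x$ correspond to the potential $V\chi_{[0,x]}$. Both
$M_x(E)$ and $M(E)$ lie in the Weyl disk at $x$, which shrinks to a point as
$x\to\infty$. Thus $M_x\to M$ pointwise, and consequently
$\int\eta\,d\mu_x\to\int\eta\,d\mu$ for all continuous $\eta$ with compact
support.
\end{enumerate}

Let $\mu=\muac+\mus$ be the Lebesgue decomposition. Then
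$L^2(\mu)=L^2(\muac)\oplus L^2(\mus)$, and $\F$ maps $\Hac(H_V)$ onto the first
summand. By (1), $\muac$ is carried by $(0,\infty)$. In the variable
$k=\sqrt E$ we write it as $w(k)\,dk$.

\begin{lemma}\label{density}
$w(k)\ge\frac2\pi|a_\infty(k)|^{-2}$ for almost every $k>0$.
\end{lemma}

\begin{proof}
We compute $\mu_x$ in the familiar way; compare \cite{Pe,Ca}. For $k$ in the
open first quadrant, the $L^2$ solution for the truncated potential is a
multiple of $e^{iky}$ for $y\ge x$. Hence
\[
M_x(k^2)=-\frac{\tilde u'(x,k^2)-ik\tilde u(x,k^2)}{u'(x,k^2)-iku(x,k^2)} .
\]
This extends continuously to $k>0$. There, since $\tilde uu'-\tilde u'u=1$, its
imaginary part is $k/(u'^2+k^2u^2)=k^{-1}|a(x,k)|^{-2}$. So
$d\mu_x=\frac2\pi|a(x,k)|^{-2}dk$ on $(0,\infty)$. By (3),
Proposition~\ref{wkb} and Fatou's lemma,
\[
\frac2\pi\int_0^\infty\frac{\eta(k^2)}{|a_\infty(k)|^2}\,dk\le\int\eta\,d\mu
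\]
for every continuous $\eta\ge0$ with compact support in $(0,\infty)$. An
absolutely continuous measure dominated by $\mu$ is dominated by $\muac$.
\end{proof}

\section{Stationary phase with a rough amplitude}\label{s:fresnel}

For $t\ge1$ and $k\in\R$ define
\[
T_{\pm t}A(k)=e^{\mp i\pi/4}\sqrt{\frac t\pi}\int_\R
e^{\pm it(\lambda-k)^2}A(\lambda)\,d\lambda .
\]

\begin{lemma}\label{fresnel}
Let $\Lambda\subset(0,\infty)$ be a compact interval. There are functions
$\e_t\ge0$ on $\R$, with $\|\e_t\|_{L^2(\R)}\to0$ as $t\to\infty$, which have
the following property. If $t\ge1$, and $A$ is absolutely continuous on $\R$,
is supported in $\Lambda$, and satisfies
\begin{equation}\label{amplitude}
|A'(\lambda)|\le B\big(t^\beta+t|V(2t\lambda)|\big)
\quad\text{for almost every }\lambda\in\Lambda,
\end{equation}
then $|T_{\pm t}A(k)-A(k)|\le B\e_t(k)$ for every $k\in\R$.
\end{lemma}

The bound is pointwise and $\e_t$ does not depend on $A$. We may therefore use
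a different amplitude, with a different constant $B$, for each $k$.

\begin{proof}
By conjugation it suffices to treat $T_t$. The function
\[
\Theta(y)=e^{-i\pi/4}\pi^{-1/2}\int_y^\infty e^{is^2}ds
\]
satisfies $\Theta(0)=\frac12$ and $|\Theta(y)|\le C(1+y)^{-1}$ for $y\ge0$.
Integration by parts on each side of $\lambda=k$ gives
\[
T_tA(k)-A(k)=\int_\R\operatorname{sgn}(\lambda-k)\,
\Theta\big(\sqrt t\,|\lambda-k|\big)A'(\lambda)\,d\lambda .
\]
Thus $|T_tA-A|\le C\kappa_t*|A'|$, where $\kappa_t(y)=(1+\sqrt t\,|y|)^{-1}$.
On each interval $[\frac n{2t},\frac{n+1}{2t}]$, $n\ge0$, the functions
$|V(2t\lambda)|$ and $v(2t\lambda)$ have the same integral, while
$\kappa_t(k-\lambda)$ varies by at most a factor of $2$. So we may take
\[
\e_t=C\,\kappa_t*\big(t^\beta\chi_\Lambda+t\,v(2t\,\cdot)\big).
\]
The function in parentheses has $L^p$ norm at most $Ct^\beta$. Define $s$ by
$\frac1s=\frac32-\frac1p=\frac12+\beta$. Then $s>1$, so
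$\|\kappa_t\|_{L^s}=Ct^{-1/(2s)}$. By Young's convolution inequality,
\[
\|\e_t\|_{L^2}\le Ct^{\beta-1/(2s)}=Ct^{\beta/2-1/4}\to0 .\qedhere
\]
\end{proof}

\section{Modified wave operators}\label{s:wave}

\subsection{The half-line}

\begin{proof}[Proof of Theorem~\ref{main}]
Complex conjugation commutes with $H_V$ and interchanges $U(t)$ with $U(-t)$,
so we need only consider $t\to+\infty$. The operators $e^{itH_V}U(t)$ are
unitary, so in proving convergence we may assume that $g=\hat f$ is smooth and
supported in a compact interval $\Lambda\subset(0,\infty)$. For $t\ge1$ put
\[
g_t(\lambda)=g(\lambda)e^{-iQ(2t\lambda)/(2\lambda)},
\]
extended by zero to $\R$. By \eqref{holder}, $g_t$ satisfies \eqref{amplitude}
with $B$ independent of $t$.

\smallskip
\emph{Step 1: the free wave packet.} We have
\[
U(t)f(x)=\sqrt{2/\pi}\int e^{-it\lambda^2}g_t(\lambda)\sin(\lambda x)\,d\lambda .
\]
Setting $x=2t\xi$, $\xi>0$, and completing the square, we get
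\begin{equation}\label{free}
U(t)f(2t\xi)=e^{-3\pi i/4}(2t)^{-1/2}e^{it\xi^2}
\big[T_{-t}g_t(\xi)-T_{-t}g_t(-\xi)\big].
\end{equation}
Define the compactly supported function $h_t$ by
\[
h_t(2t\xi)=e^{-3\pi i/4}(2t)^{-1/2}e^{it\xi^2}g_t(\xi).
\]
Then $\|h_t\|_{L^2}=\|g\|_{L^2}$. Since $g_t(-\xi)=0$, Lemma~\ref{fresnel} gives
\[
\|U(t)f-h_t\|_{L^2(\R^+)}\le C\|\e_t\|_{L^2(\R)}\to0 .
\]
It therefore suffices to find the limit in $L^2(\mu)$ of
\[
G_t(E)=\F(e^{itH_V}h_t)(E)=e^{itE}\int_0^\infty u(x,E)h_t(x)\,dx .
\]

\smallskip
\emph{Step 2: the limit at a fixed energy.} Fix $k>0$ for which the conclusion
of Proposition~\ref{wkb} holds, and put
\[
b_t(\lambda)=a(2t\lambda,k)\,e^{iQ(2t\lambda)/(2k)},\qquad\lambda>0 .
\]
By \eqref{ua},
$u(2t\lambda,k^2)=\frac i2\big(b_te^{-2itk\lambda}-\bar b_te^{2itk\lambda}\big)$.
The substitution $x=2t\lambda$ now gives
\begin{align*}
G_t(k^2)&=e^{-3\pi i/4}\sqrt{2t}\int_\Lambda
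e^{it(k^2+\lambda^2)}u(2t\lambda,k^2)g_t(\lambda)\,d\lambda\\
&=\sqrt{\pi/2}\,\big[T_t(b_tg_t)(k)-T_t(\bar b_tg_t)(-k)\big].
\end{align*}
We have $|b_t|\le\sup_x|a(x,k)|<\infty$, and
$|b_t'(\lambda)|\le2tk^{-1}|V(2t\lambda)|\,|b_t(\lambda)|$ by \eqref{ode}. So
both $b_tg_t$ and $\bar b_tg_t$ satisfy \eqref{amplitude}, with a constant that
depends on $k$ but not on $t$. The second amplitude vanishes at $\lambda=-k$.
In the first, the two phase corrections cancel at $\lambda=k$, leaving
$a(2tk,k)g(k)$. Hence, by Lemma~\ref{fresnel},
\begin{equation}\label{pointwise}
\big|G_t(k^2)-\sqrt{\pi/2}\,a(2tk,k)g(k)\big|
\le C_k\big(\e_t(k)+\e_t(-k)\big).
\end{equation}

\smallskip
\emph{Step 3: convergence in norm.} Every sequence of times tending to
$+\infty$ has a subsequence $t_n$ along which $\e_{t_n}\to0$ almost everywhere
on $\R$. By \eqref{pointwise},
\[
G_{t_n}(k^2)\to G(k^2):=\sqrt{\pi/2}\,a_\infty(k)g(k)
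\]
for almost every $k>0$, and so $G_{t_n}\to G$ almost everywhere with respect to
$\muac$. By Lemma~\ref{density} and Fatou's lemma,
\begin{equation}\label{squeeze}
\|g\|_{L^2}^2\le\int|G|^2\,d\muac\le\liminf_{n\to\infty}\int|G_{t_n}|^2\,d\muac .
\end{equation}
On the other hand, $\F$ is unitary, so for every $n$
\[
\int|G_{t_n}|^2\,d\muac+\int|G_{t_n}|^2\,d\mus=\|h_{t_n}\|_{L^2}^2=\|g\|_{L^2}^2 .
\]
It follows that equality holds throughout \eqref{squeeze}, that
$\|G_{t_n}\|_{L^2(\muac)}\to\|G\|_{L^2(\muac)}$, and that $G_{t_n}\to0$ in
$L^2(\mus)$. Convergence almost everywhere together with convergence of the
norms implies $G_{t_n}\to G$ in $L^2(\muac)$. The limit does not depend on the
sequence of times. Thus $\Omega^m_-f$ exists, and
\begin{equation}\label{formula}
\F\Omega^m_-f=\big(\sqrt{\pi/2}\,a_\infty\hat f\,\big)\oplus0
\quad\text{in }L^2(w\,dk)\oplus L^2(\mus).
\end{equation}

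\smallskip
\emph{Step 4: the range.} The first inequality in \eqref{squeeze} is an
equality for every $g\in C_0^\infty(0,\infty)$, so
$w=\frac2\pi|a_\infty|^{-2}$ almost everywhere. Multiplication by
$\sqrt{\pi/2}\,a_\infty$ is therefore a unitary map of $L^2(\R^+,dk)$ onto
$L^2(w\,dk)$. By continuity \eqref{formula} holds for all $f\in L^2(\R^+)$, and
$\Omega^m_-$ maps $L^2(\R^+)$ unitarily onto $\Hac(H_V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moller}]
By \eqref{U} and dominated convergence, $U(t)^{-1}e^{-itH_0}$ tends strongly,
as $t\to\pm\infty$, to the unitary multiplier $e^{\pm iQ(\infty)/(2\lambda)}$.
Multiply on the left by $e^{itH_V}U(t)$ and apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
As in \cite{CK2}, we have defined $U(t)$ through the sine transform for every
$\alpha$. One may use instead the absolutely continuous part of the free
operator with boundary condition $\alpha$. This replaces $\sin(\lambda x)$ by
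$\sin(\lambda x+\theta(\lambda))$, with $\theta$ real and smooth on
$(0,\infty)$. The two amplitudes in \eqref{free} become $e^{i\theta}g_t$ and
$e^{-i\theta}g_t$, and the proof continues with $e^{i\theta}g$ in place of $g$.
\end{remark}

\subsection{The whole line}

Now let $H_V$ act on $L^2(\R)$, and let $U(t)$ be the Fourier multiplier
$\exp\big(-it\lambda^2-iQ(2\lambda t)/(2\lambda)\big)$, where
$\lambda,t\in\R$. The following result is also due to Christ and Kiselev
\cite[\S9.2]{CK2}.

\begin{corollary}
If $V\in\ell^p(L^1)$ on $\R$, with $1<p<2$, then $e^{itH_V}U(t)$ has strong
limits as $t\to\pm\infty$, and these map $L^2(\R)$ unitarily onto $\Hac(H_V)$.
\end{corollary}

\begin{proof}
By conjugation we may again take $t\to+\infty$. Let $H_D=H_-\oplus H_+$ be the
operator on $L^2(\R^-)\oplus L^2(\R^+)$ obtained from $H_V$ by imposing a
Dirichlet condition at the origin. If the unitary Fourier transform $g$ of $f$
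lies in $C_0^\infty(0,\infty)$, the computation of Step 1 gives
$\|U(t)f-ih_t\|_{L^2(\R)}\to0$. By Steps 2--4, $e^{itH_D}U(t)$ converges on the
functions of positive frequency, and the limit maps them unitarily onto
$\Hac(H_+)$. Reflection gives the same for negative frequencies and
$\Hac(H_-)$.

The resolvents of $H_V$ and $H_D$ differ by an operator of rank one, which is
in particular of trace class. By the Kuroda--Birman theorem
\cite[Theorem XI.9]{RS3}, $e^{itH_V}e^{-itH_D}$ then converges strongly on
$\Hac(H_D)$ to a unitary map onto $\Hac(H_V)$. Compose the two limits.
\end{proof}

\end{document}
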